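\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[bookmarks=false]{hyperref}

\newcommand{\cN}{{\cal N}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cI}{{\cal I}}
\newcommand{\p}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\ad}{{\dot\alpha}}
\newcommand{\Ga}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\ta}{\theta}
\newcommand{\nn}{\nonumber}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\br}[2]{\langle #1,\,#2\rangle}

\numberwithin{equation}{section}

\begin{document}

\thispagestyle{empty}

\begin{center}
{\Large\bf Wess-Zumino term and the $\cN=4$ SYM\\[3mm]
effective action in $\cN=1$ superspace}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1cm}

\begin{abstract}
We construct the complete on-shell four-derivative effective action of $\cN=4$ super Yang-Mills theory on the Coulomb branch in conventional $\cN=1$ superspace. One formula gives a scale-invariant Lagrangian for every homogeneous polynomial $P$ in the three chiral superfields. It shows that a closed subgroup of $U(3)$ can be manifest in $\cN=1$ superspace if and only if it does not contain $SU(3)$. For $P=\Phi^i\Phi^i$, the coefficients follow from a single dilogarithm and the manifest symmetry is $SO(3)\times U(1)$, which lies in none of the three subgroups known from harmonic superspace. We also determine all subgroups of $SO(6)$ that can be manifest in a four-dimensional form of the Wess-Zumino (WZ) term. The condition is that the subgroup be intransitive on $S^5$; it need not be free of anomalies. The group $SO(3)\times U(1)$ is the fourth and last maximal connected case. In components, the $\cN=1$ action yields the $F^4/X^4$ term, the WZ term at level one and the scalar terms of the D3-brane action.
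\end{abstract}

\newpage
\tableofcontents

\section{Introduction}

When the gauge group $SU(2)$ of the $\cN=4$ super Yang-Mills (SYM) theory is broken to $U(1)$, the light fields form one abelian multiplet, with field strength $F_{mn}$ and six scalars $X_A$. The first correction to their free action is the four-derivative part $\Ga_4$ of the effective action. Among its components are the `$F^4/X^4$' term \cite{DS},
\begin{equation}
\label{F4}
\frac{1}{(8\pi)^2}\int d^4x\,\frac{1}{|X|^4}
\Big(F_{mn}F^{np}F_{pq}F^{qm}-\frac14(F_{mn}F^{mn})^2\Big)\ ,
\end{equation}
and the Wess-Zumino (WZ) term \cite{Witten,TZ,Intr} that matches the anomaly of the $SO(6)$ R-symmetry,
\begin{equation}
\label{WZ}
S_{WZ}=-\frac{2}{\pi^2}\int\om_5\ ,\qquad
\om_5=\frac{\eps^{ABCDEF}}{5!\,|X|^6}\,X_A\,dX_B\wedge\dots\wedge dX_F\ .
\end{equation}
Here $\om_5$ is the volume form of $S^5$, and the integral is over a five-manifold bounded by space-time.

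A four-dimensional Lagrangian for (\ref{WZ}) is strictly invariant only under a subgroup of $SO(6)$, which is then called manifest. Belyaev and Samsonov \cite{BS} found such Lagrangians for
\begin{equation}
\label{three}
SO(5)\ ,\qquad SO(4)\times SO(2)\ ,\qquad SO(3)\times SO(3)\ ,
\end{equation}
and argued from anomaly matching that the remaining maximal subgroup, $U(3)$, cannot be manifest. They obtained the first form from $\cN=4$ $USp(4)$ harmonic superspace, and the second from the $\cN=2$ action of Buchbinder and Ivanov \cite{BuIv}. They left open the superspace origin of the third form and the construction of $\Ga_4$ in $\cN=3$ and $\cN=1$ superspaces. The first two questions were answered in \cite{BS2} and \cite{BISZ}, in the latter case with $SU(3)$ broken by a constant triplet. These developments are reviewed in \cite{review}.

In $\cN=1$ superspace, the multiplet consists of a field strength $W_\al$ and three chiral superfields $\Phi^i$. Several parts of $\Ga_4$ are known in these variables: the sector with one chiral superfield \cite{dWGR,GKPR}, the sector with a constant hypermultiplet \cite{BBP}, and quartic terms of the related Born-Infeld action \cite{Tseytlin}. None of them contains the WZ term, which involves five different scalars and four derivatives. We are not aware of a complete expression. Reducing the action of \cite{BuIv} directly would give one, but it would single out one of the $\Phi^i$, and it would not tell us how much symmetry can be kept.

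In this paper, we solve the $\cN=1$ problem for every possible manifest symmetry. Let $P(\Phi)$ be a non-zero homogeneous polynomial of degree $\nu\geq1$. In the region $P\neq0$, consider a function
\begin{equation}
\label{Sigma}
\Sigma=\tau\bar\tau+f\ ,\qquad \tau=\frac1\nu\ln P\ ,\qquad
\frac{\p^2\Sigma}{\p\Phi^i\,\p\bar\Phi_i}=0\ ,
\end{equation}
where $f(\Phi,\bar\Phi)$ is real and invariant under complex rescalings of $\Phi^i$. We will show that such a function always exists and that, on shell,
\begin{equation}
\label{main}
\Ga_4=\frac{1}{(16\pi)^2}\int d^4x\,d^4\ta\;\cL[\Sigma]\ ,
\end{equation}
where $\cL[\Sigma]$ is the explicit Lagrangian (\ref{L})--(\ref{L1}), linear in the second and third derivatives of $\Sigma$. It follows that \emph{a closed subgroup of $U(3)$ can be manifest in $\cN=1$ superspace if and only if it does not contain $SU(3)$}.

The most interesting solution of (\ref{Sigma}) is
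\begin{equation}
\label{Sigma2}
P=\Phi^i\Phi^i\ ,\qquad
\Sigma=\frac14\left\{\ln P\,\ln\bar P
+{\rm Li}_2\Big(1-\frac{(\Phi^i\bar\Phi_i)^2}{P\bar P}\Big)\right\}\ .
\end{equation}
It treats the three chiral superfields alike and has manifest $SO(3)\times U(1)$. This group is anomalous, and it is not contained in any of the groups (\ref{three}). The list (\ref{three}) is therefore incomplete, and the anomaly criterion used in \cite{BS,BS2,review} has to be replaced. We will give the correct criterion and the complete list.

The plan of the paper is the following. Section \ref{sec-WZ} classifies the manifest subgroups of the WZ term. In Section \ref{sec-pre}, we trade the action of \cite{BuIv}, which is our only dynamical input, for a much simpler equivalent one. In Section \ref{sec-N1}, we derive (\ref{main}) and analyze its components. Section \ref{sec-sum} contains a discussion. Conventions are collected in Appendix \ref{app-conv}, and the integrations by parts in Appendix \ref{app-ibp}.

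\section{Manifest subgroups of the WZ term}
\label{sec-WZ}

We say that a closed subgroup $H\subset SO(6)$ can be manifest in the WZ term if $\om_5=dB$ for an $H$-invariant four-form $B$, smooth on some non-empty $H$-invariant open subset of $\mathbb{R}^6\setminus\{0\}$. Singularities have to be allowed because $\om_5$ is not exact, and the forms found in \cite{BS} have them too. We use the complex coordinates
\begin{equation}
\phi^j=X_{2j-1}+iX_{2j}\ ,\qquad \rho=\phi^j\bar\phi_j=|X|^2\ ,\qquad V=\ln\rho\ .
\end{equation}

\subsection{Subgroups that can be manifest}
\label{sec-class}

If $H$ acts transitively on $S^5$, any invariant open set contains a whole sphere $|X|={\rm const}$. The integral of $\om_5$ over this sphere is $\pi^3$, so $B$ cannot exist.

If $H$ is not transitive, choose an orbit ${\cal O}\subset S^5$. Its complement is open, invariant and non-empty. The sphere with one point of ${\cal O}$ removed is contractible, so $\om_5=dB_0$ there. The Haar average
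\begin{equation}
B=\int_H dh\;h^*B_0
\end{equation}
is smooth away from ${\cal O}$, is invariant, and obeys $dB=\om_5$. The orbit can be chosen to avoid any given vacuum. Thus \emph{$H$ can be manifest if and only if it is not transitive on $S^5$}. The same argument applies to the $SO(d+2)$-invariant WZ term in $d$ dimensions.

Let us list the connected cases. Up to conjugation, every proper closed connected subgroup of $SO(6)$ lies in $U(3)$ or in one of the groups (\ref{three}) \cite{Slansky}. The groups (\ref{three}) are intransitive, whereas $SU(3)$ is transitive. Consider then a connected $H\subset U(3)$ that does not contain $SU(3)$. If $H$ is reducible on $\mathbb{C}^3$, it lies in $U(2)\times U(1)\subset SO(4)\times SO(2)$. If it is irreducible, its center consists of phases and its semisimple part has an irreducible triplet. That part must be $SO(3)$, and so $H\subset SO(3)\times U(1)$.

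The group $SO(3)\times U(1)$ preserves $|\phi^i\phi^i|/\rho$ and is intransitive. It is irreducible on $\mathbb{R}^6$, because a $U(1)$-invariant subspace is complex. Hence it lies in none of the groups (\ref{three}), which are reducible. There are, therefore, exactly four maximal connected subgroups that can be manifest:
\begin{equation}
\label{four}
SO(5),\quad SO(4)\times SO(2),\quad SO(3)\times SO(3),\quad SO(3)\times U(1)\ .
\end{equation}

Anomalies do not enter this classification. The center of $U(3)$ has charges $(1,1,1,-3)$ in the ${\bf 4}$ of $SU(4)$, and the sum of their cubes is $-24$. This anomalous $U(1)$ belongs to the last group in (\ref{four}), and to the second one as well.\footnote{The group $SO(4)\times SO(2)$ is counted as non-anomalous in \cite{BS}. For ${\bf 4}=({\bf 2},{\bf 1})_{+1}+({\bf 1},{\bf 2})_{-1}$, the cubic $U(1)$ anomaly does cancel, but the two mixed $U(1)\times SU(2)^2$ anomalies do not. The conclusion of \cite{BS} that $SU(3)$ cannot be manifest is correct, as we have just seen.}

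We will also need the following consequence. Every closed $H\subset U(3)$ that does not contain $SU(3)$, connected or not, preserves some homogeneous polynomial $P$ up to a phase. Indeed, in a suitable basis its identity component $H_0$ preserves $\phi^3$ or $\phi^i\phi^i$ up to a phase. The product of the images of this polynomial under representatives of the finite group $H/H_0$ is the required $P$.

\subsection{$SO(6)$ WZ term with manifest $SO(3)\times U(1)$}

Let $d=\p+\bp$ on $\mathbb{C}^3$, and introduce the connection of the Hopf fibration $S^5\to\mathbb{CP}^2$,
\begin{equation}
\label{eta}
\eta=\frac{1}{2i}(\p V-\bp V)\ ,\qquad d\eta=i\p\bp V\ ,\qquad
\om_5=\frac18\,\eta\wedge d\eta\wedge d\eta\ .
\end{equation}
By $U(3)$ and scale invariance, it suffices to check the last equality at $\phi=(0,0,1)$, where $\eta=dX_6$ and $d\eta=2(dX_1\wedge dX_2+dX_3\wedge dX_4)$.

Now let $\gamma={\rm Im}\,\tau$, with $\tau$ as in (\ref{Sigma}). Under local complex rescalings of $\phi^i$, the forms $\eta$ and $d\gamma$ shift in the same way. Their difference is thus a form on $\mathbb{CP}^2$, and so is $d\eta$. There are no five-forms on $\mathbb{CP}^2$, which allows us to replace $\eta$ by $d\gamma$ in the first factor of $\om_5$. We get $8\om_5=-d(d\gamma\wedge\eta\wedge d\eta)$, and
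\begin{equation}
\label{WZP}
S_{WZ}=\frac{1}{4\pi^2}\int d\gamma\wedge\eta\wedge d\eta\ .
\end{equation}
The integrand is invariant under all elements of $U(3)$ that preserve $P$ up to a phase.\footnote{For linear $P$, the $SU(3)$ is broken by a constant triplet, as in the form of the WZ term discussed in \cite{BISZ}.} For $P=\phi^i\phi^i$, this is the fourth form of the WZ term,
\begin{equation}
\label{WZso3u1}
S_{WZ}=-\frac{i}{32\pi^2}\int d^4x\,\eps^{mnpq}\,
\p_m\Big(\ln\frac{\phi^k\phi^k}{\bar\phi_l\bar\phi_l}\Big)
\frac{(\bar\phi_i\p_n\phi^i-\phi^i\p_n\bar\phi_i)\,\p_p\phi^j\p_q\bar\phi_j}{\rho^2}\ .
\end{equation}
We will recover (\ref{WZP}) from $\cN=1$ superspace in Section \ref{sec-WZN1}.

\section{Effective action and harmonic prepotentials}
\label{sec-pre}

As in \cite{BuIv,BS}, the fields obey their free equations of motion. Two actions are regarded as equal if, in the expansion around any constant vacuum where both are regular, they agree to every order in the fields up to total derivatives. The three hidden supersymmetries correspond to the spinor derivatives $\nabla_{i\al}$ and $\bar\nabla^i_\ad$ given in Appendix \ref{app-conv}. From now on $\rho$ and $V$ also denote the corresponding superfields, and we write $\p_i=\p/\p\Phi^i$, $\bp^i=\p/\p\bar\Phi_i$ and $\Delta=\p_i\bp^i$. A function is called harmonic if $\Delta$ annihilates it.

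\subsection{$\cN=4$ invariants from harmonic functions}
\label{sec-harm}

For constant complex triplets $s^i$ and $t_i$, let $\nabla_s=s^i\nabla_i$ and $\bar\nabla_t=t_i\bar\nabla^i$. To a function $K(\Phi,\bar\Phi)$ we associate
\begin{equation}
S_{s,t}[K]=\int d^4x\,d^4\ta\;\nabla_s^2\bar\nabla_t^2K\ ,\qquad
h=(s\cdot\p)^2(t\cdot\bp)^2K\ .
\end{equation}
The result of \cite{BuIv} is that $\Ga_4$ is the $\cN=2$ superspace integral of $K_{BI}/(4\pi)^2$, where
\begin{equation}
\label{KBI}
K_{BI}=\ln\Phi^3\ln\bar\Phi_3+\sum_{n=1}^\infty\frac{1}{n^2(n+1)}\Big(-\frac{r}{w}\Big)^n\ ,
\qquad w=\Phi^3\bar\Phi_3\ ,\quad r=\rho-w\ .
\end{equation}
The $\cN=2$ measure is $d^4\ta$ times $\frac1{16}\nabla_e^2\bar\nabla_e^2$ with $e=(0,0,1)$, so that $\Ga_4=S_{e,e}[K_{BI}]/(16\pi)^2$. Differentiating the series term by term, we find
\begin{equation}
\p_3\bp^3K_{BI}=\sum_{n=0}^\infty\frac{(-r)^n}{(n+1)w^{n+1}}
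=-(\p_1\bp^1+\p_2\bp^2)K_{BI}\ ,\qquad
(\p_3\bp^3)^2K_{BI}=\frac1{\rho^2}\ .
\end{equation}
By analytic continuation, $K_{BI}$ is harmonic and has $h=\rho^{-2}$ for all $w>0$.

We now show that \emph{for harmonic $K$, the action $S_{s,t}[K]$ depends on $s$, $t$ and $K$ only through $h$}.\footnote{The correspondence between these half-BPS invariants and traceless tensors of $SO(6)$, and the harmonicity of the coefficient of $F^4$, are known; see \cite{LSWY}, and \cite{DHHK} for the superspace construction of BPS invariants. We derive the statement in the form that we need.}
The algebra (\ref{hidden}) is invariant under constant shifts of $\Phi^i$. We may thus measure $\Phi^i$ from its vacuum value and take $K$ to be a homogeneous harmonic polynomial of degree $n$. Such polynomials are spanned by the powers $L^n$ of the null linear forms
\begin{equation}
L=z_i\Phi^i+\tilde z^i\bar\Phi_i\ ,\qquad z\cdot\tilde z=0\ .
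\end{equation}
According to (\ref{hidden}), for any triplet $c^i$,
\begin{equation}
\nabla_{c\,\al}L=(c\cdot z)W_\al+\eps_{ijk}c^i\tilde z^jD_\al\Phi^k\ ,\qquad
D_\al L=z_kD_\al\Phi^k\ .
\end{equation}
If $z\neq0$ and $c\cdot z=0$, then both $c$ and $\tilde z$ lie in the plane annihilated by $z$. Hence $\eps_{ijk}c^i\tilde z^j=\mu z_k$ for some $\mu$, and $\nabla_c-\mu D$ annihilates $L$. Under $\int d^4x\,d^4\ta$, all spinor derivatives anticommute and $D$ gives zero, so $\nabla_c$ gives zero as well. Choosing $c=(s'\cdot z)s-(s\cdot z)s'$, we obtain
\begin{equation}
(s'\cdot z)^2S_{s,t}[L^n]=(s\cdot z)^2S_{s',t}[L^n]\ .
\end{equation}
There is a similar relation for $t$. Therefore
\begin{equation}
\label{In}
S_{s,t}[L^n]=(s\cdot z)^2(t\cdot\tilde z)^2\,I_n(z,\tilde z)\ ,
\end{equation}
with $I_n$ independent of $s$ and $t$.

The function $I_n$ takes values in a finite-dimensional space of local functionals. It is rational and homogeneous of degree $n-4$ on the cone $z\cdot\tilde z=0$. Since $s$ and $t$ are arbitrary, it is regular outside the subspaces $z=0$ and $\tilde z=0$, which have codimension two in the cone. The cone is a five-dimensional hypersurface with an isolated singularity, hence a normal variety, and on such a variety regular functions extend across codimension two. Thus $I_n$ is a polynomial, which vanishes for $n<4$.

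Polynomials of degree $n-4$ on the cone are in one-to-one correspondence with traceless symmetric tensors of that rank. So there is a unique linear map $\cI$ on harmonic polynomials such that $I_n=\frac{n!}{(n-4)!}\,\cI[L^{n-4}]$. With this definition, (\ref{In}) reads $S_{s,t}[K]=\cI[h]$, as claimed. In particular,
\begin{equation}
\label{GI}
\Ga_4=\frac1{(16\pi)^2}\,\cI[\rho^{-2}]\ .
\end{equation}
The right-hand side also continues $\Ga_4$ to the non-zero vacua with $\Phi^3=0$.

\subsection{An elementary prepotential}
\label{sec-null}

We are now free to choose $s$ and $t$, and they need not be complex conjugates of each other. The useful choice is
\begin{equation}
\label{null}
s\cdot t=0\ ,\qquad \tau=\ln(t\cdot\Phi)\ ,\qquad \bar\tau=\ln(s\cdot\bar\Phi)\ .
\end{equation}
In this case, a bar and `c.c.' stand for formal conjugation, which exchanges $s$ and $t$. For any exponents $n$ and $k$, we have
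\begin{equation}
\Delta\big(\rho^ne^{k(\tau+\bar\tau)}\big)=n(n+2+2k)\,\rho^{n-1}e^{k(\tau+\bar\tau)}\ .
\end{equation}
Setting $k=-1-n/2$ gives a family of harmonic functions. Combining its value and its $n$-derivative at $n=2$, we see that
\begin{equation}
\label{K0}
K_0=e^{-2(\tau+\bar\tau)}{\cal F}\ ,\qquad
{\cal F}=-\frac14\,\rho^2\,(2\ln\rho-\tau-\bar\tau-3)
\end{equation}
is harmonic. The operators $s\cdot\p$ and $t\cdot\bp$ annihilate $\tau$ and $\bar\tau$. Hence $h={\cal F}^{(4)}=\rho^{-2}$, where ${\cal F}$ is differentiated with respect to $\rho$. By (\ref{GI}), we may use $K_0$ in place of $K_{BI}$.

The superfields $\tau$ and $\bar\tau$ are also annihilated by $\nabla_s$ and $\bar\nabla_t$. The normalized derivatives $\nabla=e^{-\bar\tau}\nabla_s$ and $\bar\nabla=e^{-\tau}\bar\nabla_t$ therefore anticommute, and act in (\ref{K0}) on $\rho$ alone. Let us define
\begin{align}
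\psi^i_\al&=D_\al\Phi^i\ ,&
\Pi^i_{\al\ad}&=-2i\p_{\al\ad}\Phi^i\ ,&
a_\al&=D_\al V\ ,\nn\\
\kappa_{i\al}&=\eps_{ijk}\Phi^j\psi^k_\al\ ,&
J_{\al\ad}&=\rho^{-1}\psi^i_\al\bar\psi_{i\ad}\ ,&
\br MN&=M^{\al\ad}N_{\al\ad}\ ,
\label{defs}
\end{align}
and, with $u_i=\p_i\tau$ and $v^i=\bp^i\bar\tau$,
\begin{equation}
\label{defs2}
b_\al=u_i\psi^i_\al\ ,\qquad Q_{\al\ad}=u_i\Pi^i_{\al\ad}\ ,\qquad \chi_\al=v^i\kappa_{i\al}\ .
\end{equation}
A product such as $b\bar b$ denotes the bispinor $b_\al\bar b_\ad$. As shown in Appendix \ref{app-conv},
\begin{equation}
\label{PsiOm}
\nabla_\al\rho=\Psi_\al\equiv W_\al+\chi_\al\ ,\qquad
\bar\nabla_\ad\nabla_\al\rho=\Om_{\al\ad}\equiv(Q+\bar Q+b\bar b)_{\al\ad}\ ,
\end{equation}
whereas two $\nabla$'s or two $\bar\nabla$'s annihilate $\rho$. Then $\nabla^2{\cal F}={\cal F}^{(2)}\Psi^2$, and
\begin{equation}
\bar\nabla^2\nabla^2{\cal F}={\cal F}^{(4)}\Psi^2\bar\Psi^2
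-4{\cal F}^{(3)}\br{\Psi\bar\Psi}{\Om}+2{\cal F}^{(2)}\br\Om\Om\ .
\end{equation}
This gives a first $\cN=1$ form of the effective action,
\begin{equation}
\label{short}
\Ga_4=\frac1{(16\pi)^2}\int d^4x\,d^4\ta\left\{
\frac{\Psi^2\bar\Psi^2}{\rho^2}+\frac4\rho\br{\Psi\bar\Psi}{\Om}
+(\tau+\bar\tau-2V)\br\Om\Om\right\}\ .
\end{equation}
Its Lagrangian is short, but it is complex and has little manifest symmetry. In the next section, we remove both defects by taking superpositions over $s$ and $t$.

\section{Effective action in $\cN=1$ superspace}
\label{sec-N1}

In this section, lower and upper indices on $\tau$, $\bar\tau$, $V$ and $\Sigma$ denote the derivatives $\p_i$ and $\bp^i$, respectively.

\subsection{Scale-invariant effective action}
\label{sec-main}

In the notation (\ref{defs}), the Lagrangian in (\ref{main}) is
\begin{equation}
\label{L}
\cL[\Sigma]=\cL_0+\cL_1+\bar\cL_1\ ,
\end{equation}
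where
\begin{align}
\label{L0}
\cL_0={}&\frac{W^2\bar W^2}{\rho^2}-\frac4\rho\br{W\bar W}{J}+\br JJ
-2\Sigma_i^j\br{J-a\bar a}{\psi^i\bar\psi_j}\ ,\\[5pt]
\cL_1={}&\frac{\bar W^2}{\rho^2}\Big[2\bar\tau^i(W\kappa_i)-\bar\tau^{ij}(\kappa_i\kappa_j)\Big]\nn\\
&-\frac2\rho\Big[\bar\tau^i\br{\kappa_i\bar W}{J}+\bar\tau^{ij}\br{\kappa_i\bar W}{\bar\Pi_j}
+\eps_{ijk}\bar\tau^i\br{\psi^j\bar W}{\Pi^k}\Big]\nn\\
&-2\tau_i\br{J}{\psi^i\bar a+2\Pi^i}+2\Sigma_i^j\br{a\bar\psi_j}{\Pi^i}
-\Sigma_i^{jk}(a\psi^i)(\bar\psi_j\bar\psi_k)\ .
\label{L1}
\end{align}
For $\Sigma$ of the form (\ref{Sigma}), it is real and single-valued. It has dimension two and contains no dimensionful constant, so scale invariance is manifest.

We prove (\ref{main}) in two steps. First, take the complex function
\begin{equation}
\Sigma_{s,t}=\ln(t\cdot\Phi)\,\ln(s\cdot\bar\Phi)\ ,\qquad s\cdot t=0\ ,
\end{equation}
which is harmonic and has $f=0$. In Appendix \ref{app-ibp}, we show that $\cL[\Sigma_{s,t}]$ differs from the integrand of (\ref{short}) by a total derivative. So (\ref{main}) holds for all $\Sigma_{s,t}$.

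Second, take any $\Sigma$ obeying (\ref{Sigma}). Homogeneity gives
\begin{equation}
\label{lin}
\tau_i=\bar\Phi_j\Sigma_i^j\ ,\qquad \bar\tau^j=\Phi^i\Sigma_i^j\ ,\qquad
1=\Phi^i\bar\Phi_j\Sigma_i^j\ ,
\end{equation}
and the same relations hold for $\Sigma_{s,t}$. With their help, every term of $\cL[\Sigma]$, including the first three in (\ref{L0}), becomes linear in $\Sigma_i^j$ and its derivatives. Expand around a vacuum $\Phi_0$ with $P(\Phi_0)\neq0$. Up to any fixed order in the fields, $\cL[\Sigma]$ is then a linear function of the tensors
\begin{equation}
T^{(k,l)}=\Sigma_{i_1\dots i_k}^{j_1\dots j_l}(\Phi_0,\bar\Phi_0)\ ,\qquad 1\leq k,l\leq M\ ,
\end{equation}
for some finite $M$. These mixed derivatives are homogeneous of degree $-k$ in $\Phi$ and $-l$ in $\bar\Phi$. By Euler's identity,
\begin{equation}
\Phi_0\cdot T^{(k+1,l)}=-k\,T^{(k,l)}\ ,\qquad
\bar\Phi_0\cdot T^{(k,l+1)}=-l\,T^{(k,l)}\ ,
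\end{equation}
so all of them are determined linearly by $T^{(M,M)}$.

The tensor $T^{(M,M)}$ is symmetric in each set of indices, and it is traceless because $\Delta\Sigma=0$. Such tensors form an irreducible representation of $SL(3,\mathbb{C})$. The products $t^{\otimes M}\otimes s^{\otimes M}$ with $s\cdot t=0$ span a non-zero invariant subspace, and hence the whole representation. The span is unchanged if we keep only the dense set of pairs with $t\cdot\Phi_0\neq0$ and $s\cdot\bar\Phi_0\neq0$. Up to non-zero factors, these products are the tensors $T^{(M,M)}$ of the functions $\Sigma_{s,t}$. Consequently, to the given order in the fields,
\begin{equation}
\cL[\Sigma]=\sum_a c_a\,\cL[\Sigma_{s_a,t_a}]
\end{equation}
for finitely many constants $c_a$. The last relation in (\ref{lin}) gives $\sum_ac_a=1$. Each Lagrangian on the right integrates to $(16\pi)^2\Ga_4$, and the order was arbitrary. This proves (\ref{main}), for all component fields.

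\subsection{Manifest R-symmetry}
\label{sec-sym}

An element $U\in U(3)$ acts by $\Phi\to U\Phi$, together with a rotation of $\ta$ and $W$ by the phase $(\det U)^{1/2}$. If $U$ preserves $f$ and multiplies $P$ by a phase, it shifts $\tau$ by a constant. All the coefficients in (\ref{L0}) and (\ref{L1}) then transform as tensors, and $\cL[\Sigma]$ is invariant. It remains to find invariant solutions of (\ref{Sigma}), that is, of
\begin{equation}
\label{Poisson}
\rho\,\Delta f=-\rho\,\tau_i\bar\tau^i\ .
\end{equation}

For $P=\Phi^3$, we saw in Section \ref{sec-harm} that $\Sigma=K_{BI}$ is a solution. It gives the Lagrangian with manifest $U(2)\times U(1)$.

For $P=\Phi^i\Phi^i$, we take $f=f(y)$ with $y=P\bar P/\rho^2$ and $0<y\leq1$. One finds $\rho\,\tau_i\bar\tau^i=1/y$ and $\rho\Delta y^n=4n^2y^{n-1}-4n(n+1)y^n$, so that (\ref{Poisson}) becomes
\begin{equation}
4\frac{d}{dy}\Big(y(1-y)\frac{df}{dy}\Big)=-\frac1y\ .
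\end{equation}
Up to a constant, the solution regular at $y=1$ is
\begin{equation}
\frac{df}{dy}=-\frac{\ln y}{4y(1-y)}\ ,\qquad f=\frac14\,{\rm Li}_2\Big(1-\frac1y\Big)\ .
\end{equation}
This is (\ref{Sigma2}). It gives the Lagrangian with manifest $SO(3)\times U(1)$. Only derivatives of $f$ enter, so its coefficients are elementary functions.

For general $P$, both sides of (\ref{Poisson}) are functions on $\mathbb{CP}^2$ with the curve $P=0$ removed. On such functions, $\rho\Delta$ is a constant multiple of the Fubini-Study Laplacian. By a theorem of Malgrange \cite{Malgrange}, the Laplacian of a connected non-compact real-analytic Riemannian manifold maps the smooth functions onto the smooth functions. Hence a real solution $f$ exists. Its average over any compact group that preserves $P$ up to a phase is an invariant solution.

By Section \ref{sec-class}, every closed subgroup of $U(3)$ that does not contain $SU(3)$ preserves some $P$ in this way. All these subgroups can therefore be manifest. We prove the converse in Section \ref{sec-WZN1}.

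\subsection{The `$F^4/X^4$' term in the $\cN=1$ superspace action}

For constant scalars and vanishing fermions, only the first term in (\ref{L0}) survives. In the normalization of Appendix \ref{app-conv},
\begin{equation}
\int d^4\ta\;W^2\bar W^2=4\Big(F_{mn}F^{np}F_{pq}F^{qm}-\frac14(F_{mn}F^{mn})^2\Big)\ .
\end{equation}
Since $4/(16\pi)^2=1/(8\pi)^2$, we recover (\ref{F4}).

\subsection{The WZ term in the $\cN=1$ superspace action}
\label{sec-WZN1}

The pure-scalar terms come from the part of (\ref{L}) without $W$ and $\bar W$. It has the form\footnote{Terms of the second type, determined by a $(2,1)$-form, are the supersymmetric WZ terms of Nemeschansky and Rohm \cite{NR}; see also \cite{Nitta}.}
\begin{equation}
\label{Tbeta}
C_{ij}^{kl}(\psi^i\psi^j)(\bar\psi_k\bar\psi_l)
+\Big[\beta_{ij}^k\br{\psi^i\bar\psi_k}{\Pi^j}+{\rm c.c.}\Big]\ ,\qquad
\beta_{ij}^k=-\frac4\rho\,\delta_i^k\tau_j+2V_i\Sigma_j^k\ .
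\end{equation}
We set $\Phi^i=\phi^i(x+i\ta\si\bar\ta)$, so that $\psi^i=2i\si^m\bar\ta\,\p_m\phi^i$. The first term integrates to
\begin{equation}
\label{Cterm}
16\,C_{ij}^{kl}\,(\p^m\phi^i\p_m\phi^j)(\p^n\bar\phi_k\p_n\bar\phi_l)\ .
\end{equation}
The $\beta$-term equals $8i(\ta\si^m\tilde\si^n\si^p\bar\ta)\,\beta_{ij}^k\,\p_m\bar\phi_k\p_n\phi^j\p_p\phi^i$. We shift $x$ so that only $\bar\phi$ is displaced, by $-2i\ta\si^q\bar\ta$, and use (\ref{traces}). The second derivative of $\bar\phi$ appears only as $\Box\bar\phi=0$, and we obtain
\begin{equation}
\label{betaterm}
4\,\tr(\si^m\tilde\si^n\si^p\tilde\si^q)\;\bp^l\beta_{ij}^k\;
\p_m\bar\phi_k\,\p_n\phi^j\,\p_p\phi^i\,\p_q\bar\phi_l\ .
\end{equation}

The part of (\ref{betaterm}) with $\eps^{mnpq}$ is the pull-back of $8i\bp\beta$, where
\begin{equation}
\beta=\beta_{ij}^k\,d\phi^i\wedge d\phi^j\wedge d\bar\phi_k
=\frac4\rho\,d\tau\wedge\p\bp\rho+2\,\p V\wedge\p\bp\Sigma\ .
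\end{equation}
Up to an exact form, this equals
\begin{equation}
-8i\p\beta=-32i\,d\tau\wedge\p V\wedge\p\bp V=-32\,d\tau\wedge\p V\wedge d\eta\ .
\end{equation}
We now add the complex conjugate and use $\p V=\frac12dV+i\eta$. Dropping the exact form $d({\rm Re}\,\tau)\wedge dV\wedge d\eta$, we find
\begin{equation}
\Ga_{WZ}=\frac{64}{(16\pi)^2}\int d\gamma\wedge\eta\wedge d\eta\ .
\end{equation}
This is (\ref{WZP}), including its quantized coefficient. In particular, (\ref{Sigma2}) yields the $SO(3)\times U(1)$ form (\ref{WZso3u1}).

Suppose now that $\Ga_4$ is represented by an arbitrary Lorentz-invariant and $H$-invariant $\cN=1$ Lagrangian, polynomial in $W$, $\bar W$ and derivatives, with coefficients that are smooth on an invariant open set. Its pure-scalar components with $\eps^{mnpq}$ define an $H$-invariant four-form $B$. The equations of motion cannot change these components, since a term containing $\Box\phi$ has only two other derivatives to contract with $\eps^{mnpq}$. Thus $B$ has the same variation as (\ref{WZ}), which means $dB=-2\om_5/\pi^2$. By Section \ref{sec-class}, $H$ cannot contain $SU(3)$.

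\subsection{The parity-even scalar terms}

As a further test, let us compute the remaining pure-scalar terms. By Section \ref{sec-main}, we may use $\Sigma=\Sigma_{s,t}$, for which
\begin{equation}
\bp^l\beta_{ij}^k=\frac4\rho\,\delta_i^ku_jV^l+2V_i^lu_jv^k-2V_iu_jv^kv^l\ .
\end{equation}
In this subsection, $a$ and $b$ stand for $a_m=V_i\p_m\phi^i$ and $b_m=\p_m\tau$. We also define
\begin{equation}
G_{mn}=\frac{\p_m\phi^i\p_n\bar\phi_i}{\rho}\ ,\quad g=G-a\bar a\ ,\quad
\{M,N\}=M_m{}^mN_n{}^n-M_{mn}N^{nm}\ .
\end{equation}
The $\eta^{mq}\eta^{np}$ part of (\ref{betaterm}), with its conjugate, shifts $C$ in (\ref{Cterm}) by $\frac12\bp^l\beta_{ij}^k+{\rm c.c.}$ This cancels all contributions to $C$ except that of $\br JJ$, and leaves $16\,G_{mn}G^{mn}$. The other two products of metrics give
\begin{equation}
\label{even}
32\{g,b\bar b\}-32\{G,a\bar b+b\bar a\}
=16\{g,\,g+2(a-b)(\bar a-\bar b)\}-16\{G,G\}\ .
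\end{equation}

If $M$ and $N$ come from $(1,1)$-forms, $\{M,N\}$ depends only on their wedge product. Here $g$ comes from the K\"ahler form of $\mathbb{CP}^2$, and $(a-b)(\bar a-\bar b)$ from a $(1,1)$-form on $\mathbb{CP}^2$ with trace $\rho(V_i-u_i)(V^i-v^i)=-1$. The form $g+2(a-b)(\bar a-\bar b)$ is then traceless, so its wedge product with $g$ vanishes. Only $-16\{G,G\}$ remains in (\ref{even}), and the total is
\begin{equation}
\label{scalars}
\frac1{(4\pi)^2}\int d^4x\,
\frac{2(\p_mX_A\p_nX_A)(\p^mX_B\p^nX_B)-(\p_mX_A\p^mX_A)^2}{|X|^4}\ .
\end{equation}
The result is $SO(6)$-invariant. Moreover, (\ref{scalars}) and (\ref{F4}) are the $(\p X)^4$ and $F^4$ terms of the D3-brane Lagrangian
\begin{equation}
\frac1\ell\Big(1-\sqrt{-\det(\eta_{mn}+2\ell\,\p_mX_A\p_nX_A+\sqrt\ell\,F_{mn})}\Big)\ ,\qquad
\ell=\frac1{8\pi^2|X|^4}\ .
\end{equation}

\section{Summary and discussion}
\label{sec-sum}

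We have written the four-derivative effective action of $\cN=4$ SYM in $\cN=1$ superspace, which answers the question raised in \cite{BS}. The Lagrangian (\ref{L}) depends on a harmonic function $\Sigma$, whereas the on-shell action does not. The surface $P=0$, where $\Sigma$ is singular, plays the role of a Dirac string. Its shape determines the manifest symmetry, and every closed subgroup of $U(3)$ that does not contain $SU(3)$ can be kept by a suitable choice.

We have also completed the classification of the four-dimensional forms of the WZ term by their manifest symmetry. The only obstruction is transitivity on $S^5$, and there are four maximal connected subgroups (\ref{four}) that avoid it. Each of them now has a superspace form of the whole of $\Ga_4$: the first three in the harmonic superspaces of \cite{BS,BuIv,BS2}, and the anomalous $SO(3)\times U(1)$ in $\cN=1$ superspace, through (\ref{Sigma2}).

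Like the results of \cite{BuIv,BS,BS2}, ours hold for fields that obey the free equations of motion. The Lagrangian (\ref{L}) is gauge invariant and $\cN=1$ supersymmetric off shell as well, but we have not derived the corrections to the hidden supersymmetry transformations that would accompany it there. Configurations that cross $P=0$ require patching Lagrangians with different $P$, which we have not discussed. It also remains to be seen whether $SO(3)\times U(1)$ can be kept manifest in $\cN=3$ harmonic superspace, where it could replace the constant triplet of \cite{BISZ}. The WZ term presents no obstruction to this.

\appendix

\section{$\cN=1$ superspace}
\label{app-conv}

\subsection{Conventions}

We use the two-component notation of \cite{WB}, with metric $(-+++)$, $\p_{\al\ad}=\si^m_{\al\ad}\p_m$ and $\{D_\al,\bar D_\ad\}=-2i\p_{\al\ad}$. Spinors are contracted as $(\xi\zeta)=\xi^\al\zeta_\al$ and $(\bar\xi\bar\zeta)=\bar\xi_\ad\bar\zeta^\ad$. For anticommuting spinors,
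\begin{equation}
\br{\xi\bar\xi'}{\zeta\bar\zeta'}=(\xi\zeta)(\bar\xi'\bar\zeta')\ .
\end{equation}
With $\int d^4\ta\,\ta^2\bar\ta^2=1$ and $dx^m\wedge dx^n\wedge dx^p\wedge dx^q=\eps^{mnpq}d^4x$, we have
\begin{align}
&\int d^4\ta\,(\ta M\bar\ta)(\ta\si^q\bar\ta)=\frac14\tr(M\tilde\si^q)\ ,\nn\\
&\tr(\si^m\tilde\si^n\si^p\tilde\si^q)=2(\eta^{mn}\eta^{pq}-\eta^{mp}\eta^{nq}+\eta^{mq}\eta^{np})+2i\eps^{mnpq}\ .
\label{traces}
\end{align}
The second formula fixes the sign of $\eps^{mnpq}$, in agreement with \cite{BS}.

The superfields $\Phi^i$ and $W_\al$ are chiral, and their free equations of motion are $D_\al D_\beta\Phi^i=0$ and $D^\al W_\al=0$. Our $W_\al$ is $\sqrt2$ times that of \cite{WB}, so that the four gauginos $W_\al$ and $\psi^i_\al$ are normalized alike. The conjugates of the objects in (\ref{defs}) are $\bar\psi_{i\ad}=\bar D_\ad\bar\Phi_i$, $\bar\Pi_{i\al\ad}=2i\p_{\al\ad}\bar\Phi_i$, and so on. They obey
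\begin{equation}
\label{Dpsi}
\bar D_\ad\psi^i_\al=\Pi^i_{\al\ad}\ ,\qquad
D_\al\bar\psi_{i\ad}=-\bar\Pi_{i\al\ad}\ ,\qquad D^\al\Pi^i_{\al\ad}=0\ .
\end{equation}

\subsection{Hidden supersymmetry}

We split the $\cN=4$ spinor derivatives into $D_\al$ and $\nabla_{i\al}$. The only additional non-zero anticommutator is $\{\nabla_{i\al},\bar\nabla^j_\ad\}=-2i\delta_i^j\p_{\al\ad}$. With $\eps_{123}=\eps^{123}=1$ and a suitable common phase of the $\Phi^i$, the standard constraints on the abelian $\cN=4$ superfield strength read
\begin{align}
\nabla_{i\al}\Phi^j&=\delta_i^jW_\al\ ,&
\nabla_{i\al}\bar\Phi_j&=\eps_{ijk}\psi^k_\al\ ,\nn\\
\bar\nabla^i_\ad\bar\Phi_j&=\delta^i_j\bar W_\ad\ ,&
\bar\nabla^i_\ad\Phi^j&=\eps^{ijk}\bar\psi_{k\ad}\ .
\label{hidden}
\end{align}
The anticommutators then give $\nabla_{i\al}W_\beta=0$ and $\bar\nabla^i_\ad W_\al=\Pi^i_{\al\ad}$.

Let us derive (\ref{PsiOm}). For the choice (\ref{null}), $u$ and $v$ are inert under $\nabla=v^i\nabla_i$ and $\bar\nabla=u_i\bar\nabla^i$, and
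\begin{equation}
\label{uv}
u\cdot\Phi=v\cdot\bar\Phi=1\ ,\qquad u\cdot v=0\ .
\end{equation}
From (\ref{hidden}), $\nabla_\al\rho=W_\al+\eps_{ijk}v^i\Phi^j\psi^k_\al$. A second $\nabla$ brings another $v$ into the $\eps$-tensor and gives zero. Acting with $\bar\nabla$ instead, we get three terms,
\begin{equation}
u_i\Pi^i+\eps_{ijk}v^i(\eps^{ljm}u_l\bar\psi_m)\psi^k
+\eps_{ijk}v^i\Phi^j(\eps^{lkm}u_l\bar\Pi_m)=Q+b\bar b+\bar Q\ .
\end{equation}

\section{Integration by parts}
\label{app-ibp}

Here we bring the integrand of (\ref{short}) to the form $\cL[\Sigma_{s,t}]$. The sign $\simeq$ means equality up to total spinor derivatives. From (\ref{defs2}), (\ref{Dpsi}) and the equations of motion,
\begin{align}
D_\al a_\beta&=-a_\al a_\beta\ ,& D_\al b_\beta&=-b_\al b_\beta\ ,&
D^\al Q_{\al\ad}&=-b^\al Q_{\al\ad}\ ,\nn\\
\bar D_\ad b_\al&=Q_{\al\ad}\ ,& D_\al\bar b_\ad&=-\bar Q_{\al\ad}\ ,&
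D^\al\chi_\al&=0\ ,
\end{align}
and $Q$ is chiral. Writing the product of two $\eps$-tensors as a determinant and using (\ref{uv}), we also find
\begin{equation}
\label{chichi}
\rho^{-1}\chi\bar\chi=E-J\ ,\qquad E=a\bar b+b\bar a-b\bar b\ .
\end{equation}
We substitute $\Psi=W+\chi$ in (\ref{short}) and sort the terms by their degree in $W$ and $\bar W$.

\subsection{Terms with the gauge superfield strength}

The terms that contain $W^2$ or $\bar W^2$ need no rearrangement:
\begin{equation}
\label{r1}
\frac{W^2\bar W^2}{\rho^2}+\Big[\frac{\bar W^2}{\rho^2}\big(2(W\chi)+\chi^2\big)+{\rm c.c.}\Big]\ .
\end{equation}
The terms linear in both $W$ and $\bar W$ are
\begin{equation}
\label{r2}
\frac4\rho\br{W\bar W}{-J+(Q+b\bar a)+(\bar Q+a\bar b)}\simeq-\frac4\rho\br{W\bar W}{J}\ ,
\end{equation}
because $Q+b\bar a=\rho\bar D(b/\rho)$ and $\bar Q+a\bar b=-\rho D(\bar b/\rho)$.

The terms linear in $\bar W$ and free of $W$ are
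\begin{equation}
\label{w1}
\frac2\rho\br{\chi\bar W}{E-J+2\Om}
=\frac2\rho\br{\chi\bar W}{\bar Q-J+(\bar Q+a\bar b)+(b\bar a+b\bar b+2Q)}\ .
\end{equation}
The first parenthesis again gives a total derivative. For the second one, we antisymmetrize over four $SU(3)$ indices and use (\ref{uv}), which gives
\begin{equation}
b_\beta\,\eps_{ijk}v^i\Phi^j\Pi^k_{\al\ad}=\chi_\beta Q_{\al\ad}+\eps_{ijk}v^i\psi^j_\beta\Pi^k_{\al\ad}\ .
\end{equation}
Together with $\bar D_\ad\chi_\al=-\bar b_\ad\chi_\al+\eps_{ijk}v^i\Phi^j\Pi^k_{\al\ad}$, this implies
\begin{equation}
-\rho\,\bar D_\ad\frac{(\chi b)}{\rho}
=\chi^\al(b\bar a+b\bar b+2Q)_{\al\ad}+\eps_{ijk}v^i\psi^{j\al}\Pi^k_{\al\ad}\ .
\end{equation}
Hence (\ref{w1}) is equivalent to
\begin{equation}
\label{r3}
\frac2\rho\Big[\br{\chi\bar W}{\bar Q-J}-\eps_{ijk}v^i\br{\psi^j\bar W}{\Pi^k}\Big]\ .
\end{equation}
The terms linear in $W$ and free of $\bar W$ give the conjugate expression.

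\subsection{Terms with chiral superfields only}

For any scalar superfield $\lambda$, and for $\xi=a$ or $\xi=b$, we have
\begin{align}
\label{i1}
D^\al(\lambda\bar Q_{\al\ad}\bar b^\ad)&=\br{D\lambda\,\bar b}{\bar Q}-\lambda\br{\bar Q}{\bar Q}\ ,\\
\label{i2}
D^\al(\lambda Q_{\al\ad}\bar b^\ad)&=\br{(D\lambda-\lambda b)\bar b}{Q}-\lambda\br{Q}{\bar Q}\ ,\\
\label{i3}
D^\al(\lambda\xi_\al\bar b^2)&=\br{(D\lambda-\lambda\xi)\bar b}{\xi\bar b}-2\lambda\br{\xi\bar b}{\bar Q}\ .
\end{align}
Let $R=D\lambda\,\bar b+b\,\bar D\lambda$. The first two identities and their conjugates give
\begin{equation}
\lambda\br\Om\Om\simeq\br{R}{Q+\bar Q}+\lambda\br{b\bar b}{Q+\bar Q}+\lambda\,b^2\bar b^2\ .
\end{equation}
By (\ref{i3}) with $\xi=b$ and its conjugate, the last two terms combine into $\frac12\br{R}{b\bar b}$. Thus
\begin{equation}
\lambda\br\Om\Om\simeq\br{R}{\Om-\tfrac12b\bar b}\ .
\end{equation}
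In (\ref{short}), $\lambda=\tau+\bar\tau-2V$, so that $R=-2E$. Using (\ref{chichi}), we find that the terms without $W$ and $\bar W$ are equivalent to
\begin{align}
&\br{E-J}{E-J}+4\br{E-J}{\Om}-\br{E}{2\Om-b\bar b}\nn\\
&\qquad=\br JJ-2\br{J}{E+2\Om}+\br{E}{E+2\Om+b\bar b}\ .
\end{align}
The last bracket expands to
\begin{align}
2\br{a\bar a}{b\bar b}+\Big[&(ab)\bar b^2+2\br{a\bar b}{Q}\nn\\
&+\big(a^2\bar b^2+2\br{a\bar b}{\bar Q}\big)-\big(b^2\bar b^2+2\br{b\bar b}{\bar Q}\big)+{\rm c.c.}\Big]\ .
\end{align}
Both parentheses in the second line are total derivatives, by (\ref{i3}) with $\lambda=1$. We are left with
\begin{equation}
\label{r4}
\br JJ-2\br{J-a\bar a}{b\bar b}
+\Big[-2\br{J}{b\bar a+2Q}+2\br{a\bar b}{Q}+(ab)\bar b^2+{\rm c.c.}\Big]\ .
\end{equation}

Finally, for $\Sigma=\Sigma_{s,t}$,
\begin{equation}
\tau_i=u_i\ ,\quad\bar\tau^i=v^i\ ,\quad\bar\tau^{ij}=-v^iv^j\ ,\quad
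\Sigma_i^j=u_iv^j\ ,\quad\Sigma_i^{jk}=-u_iv^jv^k\ .
\end{equation}
With these values, (\ref{L}) is the sum of (\ref{r1}), (\ref{r2}), (\ref{r3}) with its conjugate, and (\ref{r4}).

\begin{thebibliography}{99}

\bibitem{DS}
M.~Dine and N.~Seiberg, ``Comments on higher derivative operators in some SUSY field theories,'' arXiv:hep-th/9705057.

\bibitem{Witten}
E.~Witten, ``Global aspects of current algebra,'' Nucl.\ Phys.\ B {\bf 223} (1983) 422.

\bibitem{TZ}
A.~A.~Tseytlin and K.~Zarembo, ``Magnetic interactions of D-branes and Wess-Zumino terms in super Yang-Mills effective actions,'' arXiv:hep-th/9911246.

\bibitem{Intr}
K.~Intriligator, ``Anomaly matching and a Hopf-Wess-Zumino term in 6d, $\cN=(2,0)$ field theories,'' arXiv:hep-th/0001205.

\bibitem{BS}
D.~V.~Belyaev and I.~B.~Samsonov, ``Wess-Zumino term in the $\cN=4$ SYM effective action revisited,'' arXiv:1103.5070.

\bibitem{BuIv}
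I.~L.~Buchbinder and E.~A.~Ivanov, ``Complete $\cN=4$ structure of low-energy effective action in $\cN=4$ super Yang-Mills theories,'' arXiv:hep-th/0111062.

\bibitem{BS2}
D.~V.~Belyaev and I.~B.~Samsonov, ``Bi-harmonic superspace for $\cN=4$ $d=4$ super Yang-Mills,'' arXiv:1106.0611.

\bibitem{BISZ}
I.~L.~Buchbinder, E.~A.~Ivanov, I.~B.~Samsonov and B.~M.~Zupnik, ``Superconformal $\cN=3$ SYM low-energy effective action,'' arXiv:1111.4145.

\bibitem{review}
I.~L.~Buchbinder, E.~A.~Ivanov and I.~B.~Samsonov, ``The low-energy $\cN=4$ SYM effective action in diverse harmonic superspaces,'' arXiv:1603.02768.

\bibitem{dWGR}
B.~de Wit, M.~T.~Grisaru and M.~Ro\v{c}ek, ``Nonholomorphic corrections to the one-loop $\cN=2$ super Yang-Mills action,'' arXiv:hep-th/9601115.

\bibitem{GKPR}
F.~Gonzalez-Rey, B.~Kulik, I.~Y.~Park and M.~Ro\v{c}ek, ``Self-dual effective action of $\cN=4$ super-Yang-Mills,'' arXiv:hep-th/9810152.

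\bibitem{BBP}
A.~T.~Banin, I.~L.~Buchbinder and N.~G.~Pletnev, ``One-loop effective action for $\cN=4$ SYM theory in the hypermultiplet sector: leading low-energy approximation and beyond,'' arXiv:hep-th/0304046.

\bibitem{Tseytlin}
A.~A.~Tseytlin, ``Born-Infeld action, supersymmetry and string theory,'' arXiv:hep-th/9908105.

\bibitem{Slansky}
R.~Slansky, ``Group theory for unified model building,'' Phys.\ Rept.\ {\bf 79} (1981) 1.

\bibitem{LSWY}
Y.-H.~Lin, S.-H.~Shao, Y.~Wang and X.~Yin, ``On higher derivative couplings in theories with sixteen supersymmetries,'' arXiv:1503.02077.

\bibitem{DHHK}
J.~M.~Drummond, P.~J.~Heslop, P.~S.~Howe and S.~F.~Kerstan, ``Integral invariants in $\cN=4$ SYM and the effective action for coincident D-branes,'' arXiv:hep-th/0305202.

\bibitem{Malgrange}
B.~Malgrange, ``Existence et approximation des solutions des \'equations aux d\'eriv\'ees partielles et des \'equations de convolution,'' Ann.\ Inst.\ Fourier {\bf 6} (1956) 271.

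\bibitem{NR}
D.~Nemeschansky and R.~Rohm, ``Anomaly constraints on supersymmetric effective Lagrangians,'' Nucl.\ Phys.\ B {\bf 249} (1985) 157.

\bibitem{Nitta}
M.~Nitta, ``A note on supersymmetric WZW term in four dimensions,'' arXiv:hep-th/0101166.

\bibitem{WB}
J.~Wess and J.~Bagger, \emph{Supersymmetry and Supergravity}, 2nd ed., Princeton University Press (1992).

\end{thebibliography}

\end{document}
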